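\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Elliptic generalized double affine Hecke algebras]
{Elliptic generalized double affine Hecke algebras of rank 1
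and deformations of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Generalized double affine Hecke algebras of rank 1 are due to Etingof,
Oblomkov and Rains \cite{EOR}. In types $E_6,E_7,E_8$, such an algebra has
three generators with prescribed minimal polynomials, subject to the relation
$T_1T_2T_3=q$. It deforms the group algebra of a Euclidean triangle group, and
its spherical subalgebra quantizes the complement of a nodal anticanonical
curve in a del Pezzo surface. The additive relation $T_1+T_2+T_3=\mu$ gives
corners of deformed preprojective algebras. A general anticanonical curve is
smooth, and Remark 5 of \cite{EOR} predicts a third, elliptic, family. The
difficulty is that matrices can be added and multiplied, but have no elliptic
group law.

In this paper we construct the elliptic family by generators and relations,
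and we show that it exists for every infinite triangle group, including the
hyperbolic ones. Fix integers $d_1,d_2,d_3\ge2$ with
\begin{equation}\label{nonsph}
\frac1{d_1}+\frac1{d_2}+\frac1{d_3}\le1 .
\end{equation}
Let $\theta$ be the odd theta function of an elliptic curve $E=\CC/\Gamma$.
Choose three sets of complex numbers $u_1,\dots,u_{d_1}$;
$v_1,\dots,v_{d_2}$; $w_1,\dots,w_{d_3}$, each consisting of numbers distinct
modulo $\Gamma$. The algebra $H=H(E;u,v,w)$ is generated by three complete
systems of orthogonal idempotents $(e_i)$, $(f_j)$, $(g_k)$, with one further
relation:
\begin{equation}\label{onerel}
\sum_{i,j,k}\frac{\theta(u_i+v_j+w_k)}
{\theta(u_i+v_j+a)\,\theta(v_j+w_k+b)}\;e_if_jg_k=0 .
\end{equation}
Here $a,b$ are generic complex numbers, on which $H$ turns out not to depend.

If $\theta(s)$ is replaced by $\sin\pi s$, then $H$ becomes the algebra with
relation $T_1T_2T_3=1$, whose generators have eigenvalues
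$e^{2\pi{\rm i}u_i}$, $e^{2\pi{\rm i}v_j}$, $e^{2\pi{\rm i}w_k}$. Special
cases are the algebras of \cite{EOR} with distinct eigenvalues and the group
algebra of the triangle group $\Delta(d_1,d_2,d_3)$. If $\theta(s)$ is
replaced by $s$, we get the additive algebra.

Our main result is {\it the PBW theorem}: $H$ has a filtration whose
Poincar\'e series depends neither on $u,v,w$ nor on the curve, which may be
smooth, nodal or cuspidal. Moreover, $H$ is always a 2-Calabi--Yau algebra.
Thus the Hecke algebra of a Euclidean or hyperbolic triangle group is a
boundary member of a flat elliptic family. We also identify the $H$-modules
with short exact sequences of sheaves on $E$, which are Birkhoff's connection
matrices for linear difference equations.

For the Euclidean triples $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ we obtain the
elliptic form of the geometric results of \cite{EOR}. The role of $q$ is
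played by a point $\hbar\in E$. The algebra $H$ is finite over its center
exactly when $\hbar$ is a torsion point. The spectrum of the center is then a
del Pezzo surface of degree $3$, $2$, $1$ with a smooth anticanonical curve
removed, and every smooth pair of this kind occurs for $\hbar=0$. This proves
the prediction of \cite{EOR} for smooth anticanonical curves. No computer
calculations are used.

The sections are arranged in the following order.

In Section 2, we introduce a graded algebra $\Pi$ with an explicit central
element, use it to give a symmetric definition of $H$, and state the main
theorems.

In Section 3, we describe the modules over $H$ and derive the presentation
(\ref{onerel}).

In Section 4, we prove the PBW theorem.

In Section 5, we treat the Euclidean case and its relation to del Pezzo
surfaces.

{\bf Remark 1.} The construction of graded algebras from helices on genus one
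curves, on which Section 4 rests, goes back to Bondal and Polishchuk
\cite{BP}. Okawa and Ueda \cite{OU} extended it to del Pezzo surfaces, and
in \cite{AOU} noncommutative cubic surfaces are described by potentials on our
quiver of type $(3,3,3)$. Chan and Nyman \cite{CN} found helices of period
three with exponential growth. The triangle (\ref{triangle}) is taken from
Seidel \cite{Se1}. Noncommutative del Pezzo surfaces were constructed by Van
den Bergh \cite{VB} and studied in depth by Rains \cite{Ra1}. So the quantized
surfaces of Section 5 are not themselves new, and their finiteness over the
center has counterparts in \cite{Ra1}. What we have not found in the
literature is the algebra (\ref{onerel}), the central element (\ref{Phi}),
and the fact that they give flat deformations of the Hecke algebras of
triangle groups, in particular of hyperbolic ones. The elliptic double affine
Hecke algebras of \cite{Ra2} are sheaves of algebras attached to Coxeter
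groups, and arise from a different construction.

{\bf Remark 2.} Let $\Gamma=\ZZ+\tau\ZZ$ and $p=e^{2\pi{\rm i}\tau}$. The
matrix $P(s)$ that describes an $H$-module in Section 3 has the form of the
connection matrix of a system $Y(px)=(A_0+xA_1)Y(x)$. The numbers $u_i,v_j$
encode the exponents at $0$ and $\infty$, and the $w_k$ encode the zeros of
$\det(A_0+xA_1)$; see \cite{Bi,ORS,LTX}. In this sense $H$ is for such systems
what the Hecke algebra of a triangle group is for Fuchsian systems with three
singular points.

{\bf Remark 3.} We treat only rank 1, three legs, and parameters that are
distinct within each leg. Repeated eigenvalues, which are allowed in
\cite{EOR}, are not covered.

\section{The elliptic algebras}

\subsection{Curves of genus one}

From now on $\Gamma\subset\CC$ is one of $\ZZ+\tau\ZZ$, $\ZZ$, $0$.
Accordingly, $\theta(s)$ is the odd Jacobi theta function with zero set
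$\Gamma$ and $\theta'(0)=1$, or $\pi^{-1}\sin\pi s$, or $s$. Let $E$ be the
smooth, nodal or cuspidal cubic with smooth locus $\CC/\Gamma$. Its dualizing
sheaf is generated by $ds$. The function $\zeta=\theta'/\theta$ is odd, and
$\zeta(s+c)-\zeta(s)$ is constant for $c\in\Gamma$. The expressions
\begin{equation}\label{rational}
\prod_m\frac{\theta(s+c_m)}{\theta(s+c_m')}\quad
\Big(\sum c_m=\sum c_m'\Big),\qquad
\sum_m a_m\zeta(s+c_m)\quad\Big(\sum a_m=0\Big)
\end{equation}
are rational functions on $E$, regular at the singular point if there is one.

For $c\in\CC$, let $\cL_c=\cO_E([-c])$. We identify its rational sections
with the functions $f(s)\theta(s+c)$, $f\in\CC(E)$, so that
$H^0(\cL_c)=\CC\theta(s+c)$. Sections of tensor products are identified with
products of functions. Put $\cA_c=\cL_0\otimes\cL_c^{-1}$. This line bundle
has degree $0$, and it has no cohomology unless $c\in\Gamma$. By
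(\ref{rational}), $\cA_c^{-1}\otimes\cL_{c'}=\cL_{c+c'}$.

\subsection{The graded algebra and its central element}

Let $d_n$ and $u_i,v_j,w_k$ be as in the introduction, and write
$$
\theta_{ijk}=\theta(u_i+v_j+w_k),\qquad \theta'_{ijk}=\theta'(u_i+v_j+w_k).
$$
If two indices are fixed, $\theta_{ijk}$ vanishes for at most one value of the
third.

Consider the quiver with vertices $e_i,f_j,g_k$ and arrows
$x_{ij}:e_i\to f_j$, $y_{jk}:f_j\to g_k$, $z_{ki}:g_k\to e_i$. Paths, and also
morphisms, are multiplied from left to right. Put $e=\sum e_i$, $f=\sum f_j$,
$g=\sum g_k$. Let $\Pi$ be the quotient of the path algebra by the relations
\begin{equation}\label{rels}
\sum_j\theta_{ijk}x_{ij}y_{jk}=0,\qquad
\sum_k\theta_{ijk}y_{jk}z_{ki}=0,\qquad
\sum_i\theta_{ijk}z_{ki}x_{ij}=0,
\end{equation}
imposed for all values of the free indices. These are the derivatives of the
potential $\sum\theta_{ijk}x_{ij}y_{jk}z_{ki}$. We grade $\Pi$ by the number
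of letters $z$. Then $\Lambda:=\Pi_0$ is the finite dimensional algebra
generated by the vertices, the $x_{ij}$ and the $y_{jk}$, subject to the first
relation. Set
\begin{equation}\label{Phi}
\Phi=\sum_{i,j,k}\theta'_{ijk}\,
(x_{ij}y_{jk}z_{ki}+y_{jk}z_{ki}x_{ij}+z_{ki}x_{ij}y_{jk})\in\Pi_1 .
\end{equation}
Both $\Pi$ and $\Phi$ are invariant under cyclic permutations of the three
legs.

Define
\begin{gather*}
P(s)=\sum_{i,j}\theta(u_i+v_j+s)\,x_{ij},\qquad
P^\vee(s)=\sum_{i,j}\frac{J_{ji}(s)}{\theta(u_i+v_j+s)},\\
J_{ji}(s)=\sum_k\big(\theta_{ijk}\,\zeta(s-w_k)+\theta'_{ijk}\big)\,y_{jk}z_{ki}.
\end{gather*}

\begin{lemma}\label{adj}
(i) The entry $f_jP^\vee e_i$ is a rational section of
$\cL_{u_i+v_j}^{-1}$ with values in $\Pi_1$. It has at most simple poles at
the points $w_k$, with residues $y_{jk}z_{ki}$, and no other poles.

(ii) $P(s)P^\vee(s)=e\Phi$ and $P^\vee(s)P(s)=f\Phi$.

(iii) The element $\Phi$ is central.
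\end{lemma}

\begin{proof}
(i) By (\ref{rational}) and the second relation in (\ref{rels}), $J_{ji}$ is a
rational function on $E$. Its residue at $w_k$ is
$\theta_{ijk}y_{jk}z_{ki}$. It remains to examine the point $s=-u_i-v_j$. If
no $\theta_{ijk}$ vanishes, then $J_{ji}(-u_i-v_j)=0$ because $\zeta$ is odd.
Suppose that $\theta_{ijk}=0$ for some $k$. Then
$\zeta(w_k-w_{k'})+\zeta(u_i+v_j+w_{k'})$ does not depend on $k'\ne k$, so the
second relation gives $J_{ji}(w_k)=\theta'_{ijk}y_{jk}z_{ki}$. This yields the
required residue.

(ii) The entry $e_iPP^\vee e_{i'}$ is a rational section of $\cA_{u_{i'}-u_i}$.
Its residue at $w_k$ is $\sum_j\theta_{ijk}x_{ij}y_{jk}z_{ki'}=0$. So it is
regular, and hence vanishes for $i\ne i'$. For $i=i'$ it equals
$\sum_jx_{ij}J_{ji}=e_i\Phi$, by the first relation. The product $P^\vee P$ is
computed in the same way, using the third relation.

(iii) We have $\Phi P=PP^\vee P=P\Phi$, so $\Phi$ commutes with all $x_{ij}$.
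By cyclic symmetry it commutes with all arrows.
\end{proof}

We now put
$$
A=\Pi/(\Phi-1),\qquad H=gAg,
$$
and let $F^mH$ be the image of $g\Pi_mg$. This is an increasing filtration.
By Lemma \ref{adj} and cyclic symmetry, the idempotents $e,f,g$ are equivalent
in $A$, so $A\cong\Mat_3(H)$.

\subsection{The degenerate cases}

Let $\Gamma=\ZZ$. Put $T_1=\sum e^{2\pi{\rm i}u_i}e_i$ and
$\bar x=\sum e^{-\pi{\rm i}u_i}x_{ij}$, and define $T_2,\bar y$ and
$T_3,\bar z$ cyclically. The relations (\ref{rels}) become
$T_1\bar xT_2\bar yT_3=\bar x\bar y$ and its cyclic permutations. They imply
that $\bar x\bar y\bar z$ commutes with $T_1$, and hence with the $e_i$. It
follows that
$\Phi=\bar x\bar y\bar z+\bar y\bar z\bar x+\bar z\bar x\bar y$.
In $A$ we may use $\bar x,\bar y,\bar z$ to identify $e,f,g$. We find that $H$
is generated by $T_1,T_2,T_3$ with relations
$$
\prod_i(T_1-e^{2\pi{\rm i}u_i})=\prod_j(T_2-e^{2\pi{\rm i}v_j})
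=\prod_k(T_3-e^{2\pi{\rm i}w_k})=0,\qquad T_1T_2T_3=1 .
$$
After $q$ is absorbed into $T_3$, this is the presentation of \cite{EOR}. For
$u_i=i/d_1$, $v_j=j/d_2$, $w_k=k/d_3$ we get $\CC[\Delta(d_1,d_2,d_3)]$.

For $\Gamma=0$, the same computation gives generators with eigenvalues
$u_i,v_j,w_k$ and the relation $T_1+T_2+T_3=0$.

\subsection{The main theorems}

An algebra $R$ is called {\it $n$-Calabi--Yau} if it is perfect as a bimodule
and $\RHom_{R^e}(R,R^e)\cong R[-n]$. Put
$$
\delta=d_1d_2-d_1-d_2,\qquad
\kappa=2+d_1d_2d_3-d_1d_2-d_2d_3-d_3d_1 .
$$

\begin{theorem}\label{pbw} (the PBW theorem)
For all $\Gamma,u,v,w$:

(i) The algebra $\Pi$ is 3-Calabi--Yau, and $\Phi$ is not a zero divisor.

(ii) The Poincar\'e series of $\gr H$ is
$$
d_3+\frac{d_3^2\,\delta\,t}{1-\kappa t+t^2}.
$$

(iii) The algebra $H$ is 2-Calabi--Yau.
\end{theorem}

The function $\theta$ is holomorphic in $p=e^{2\pi{\rm i}\tau}$ for $|p|<1$,
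and equals $\pi^{-1}\sin\pi s$ at $p=0$. Each space $F^mH\cong g\Pi_mg$ is the
cokernel of a matrix that depends holomorphically on the parameters, and by
the theorem its dimension is constant. So we get the following.

\begin{corollary}\label{flat}
The spaces $F^mH$ form holomorphic vector bundles on the space of parameters
$(p,u,v,w)$, including $p=0$. Thus $H$ is a flat deformation of the Hecke
algebra, and of the group algebra, of $\Delta(d_1,d_2,d_3)$.
\end{corollary}

For the three Euclidean triples, the series in (ii) are the series
$P_{E_6,111}$, $P_{E_7,112}$, $P_{E_8,123}$ of \cite{EOR}. For hyperbolic
triples $\kappa>2$, and $H$ has exponential growth.

\begin{theorem}\label{mod}
(i) Suppose that none of the numbers $a-w_k$, $b-u_i$, $u_i+v_j+a$,
$v_j+w_k+b$ lies in $\Gamma$. Then $H$ has the presentation (\ref{onerel}).

(ii) The category of right $H$-modules is equivalent to the category of exact
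sequences of sheaves on $E$ of the form
\begin{equation}\label{seq}
0\to\bigoplus_iU_i\otimes\cA_{u_i}\to\bigoplus_jV_j\otimes\cL_{v_j}
\to\bigoplus_kW_k\otimes\cO_{w_k}\to0,
\end{equation}
where $U_i,V_j,W_k$ are vector spaces and $\cO_c$ is the skyscraper sheaf at
$c$.
\end{theorem}

Taking determinants in (\ref{seq}), we see that a finite dimensional module
satisfies $\sum u_i\dim U_i+\sum v_j\dim V_j+\sum w_k\dim W_k\in\Gamma$. This
is the elliptic form of the determinant condition in the Deligne--Simpson
problem.

\section{Proof of Theorem \ref{mod}}

Let $M$ be a right $\Lambda$-module, and put $U_i=Me_i$, $V_j=Mf_j$,
$W_k=Mg_k$. Define a complex $K(M)$ with the terms of (\ref{seq}). Its first
map is $P(s)$. Its second map is evaluation at $w_k$, followed by
$y_k=\sum_jy_{jk}$. The first relation in (\ref{rels}) says exactly that this
is a complex. The spaces $\Hom(\cA_{u_i},\cL_{v_j})$ and
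$\Hom(\cL_{v_j},\cO_{w_k})$ are one-dimensional, and there are no nonzero maps
between different sheaves of the same term. Hence $K$ is an equivalence from
$\Lambda$-modules to complexes of this shape. Put
$Q(b)=\sum_{j,k}\theta(b+v_j+w_k)y_{jk}$.

\begin{proposition}\label{tfae}
Let $a-w_k\notin\Gamma$ and $b-u_i\notin\Gamma$ for all $i,k$. The following
are equivalent:

(a) the action of $\Lambda$ on $M$ extends to $A$;

(b) the maps $P(a):Me\to Mf$ and $Q(b):Mf\to Mg$ are bijective;

(c) the complex $K(M)$ is exact.

\noindent The extension in (a) is unique, and is functorial in $M$.
\end{proposition}

\begin{proof}
Lemma \ref{adj} and cyclic symmetry show that (a) implies (b).

Assume (b). The derived fiber of $K(M)$ at $a$ is the two-term complex given
by $P(a)$. The complex $\RHom(\cA_b,K(M))$ is the two-term complex given by
$Q(b)$, because $\Ext^\bullet(\cA_b,\cA_{u_i})=0$. Both are acyclic. Therefore
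$\RHom(\cA_b(-n[a]),K(M))=0$ for all $n$. Since $[a]$ is ample, $K(M)$ is
exact.

Assume (c). Then $P$ has a rational inverse, whose only poles are simple poles
at the $w_k$. Moreover, $y_k$ is surjective, and its kernel is the image of
$P(w_k)$. The residue of $P^{-1}$ at $w_k$ kills this image. So it equals
$y_kz_k$ for a unique map $z_k=\sum_iz_{ki}:Mg_k\to Me$. The identity
$P^{-1}P=1$ gives $z_kP(w_k)=0$, which is the third relation in (\ref{rels}).
The residue theorem for the form
$\theta(u_i+v_j+s)\,f_jP^{-1}e_i\,ds$ gives the second. Thus $M$ is a
$\Pi$-module.

By Lemma \ref{adj}(i), the entries of $P^\vee-P^{-1}$ are regular sections of
line bundles of degree $-1$. Hence $P^\vee=P^{-1}$, and $\Phi$ acts by $1$ on
$Me$ and $Mf$. It also acts by $1$ on $Mg$, since it is central and the $y_k$
are surjective. This proves (a).

Finally, in any $A$-module $y_kz_k$ is the residue of $P^{-1}$, and $y_k$ is
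surjective. This gives uniqueness and functoriality.
\end{proof}

Part (ii) of the theorem follows, as $A\cong\Mat_3(H)$.

Let $\Lambda'$ be obtained from $\Lambda$ by adjoining inverses of $P(a)$ and
$Q(b)$. There is a homomorphism $\Lambda'\to A$ over $\Lambda$. Applying the
proposition to $M=\Lambda'$, and using functoriality for left multiplications,
we get a homomorphism $A\to\Lambda'$ over $\Lambda$. These maps are mutually
inverse, by the uniqueness statement.

Under the assumptions of (i), we have
$$
x_{ij}=\frac{e_iP(a)f_j}{\theta(u_i+v_j+a)},\qquad
y_{jk}=\frac{f_jQ(b)g_k}{\theta(v_j+w_k+b)} .
$$
So the path algebra on the $x_{ij},y_{jk}$, with $P(a)$ and $Q(b)$ inverted,
is $\Mat_3(\CC^{d_1}*\CC^{d_2}*\CC^{d_3})$. The first relation in (\ref{rels})
becomes the $(i,k)$ component of (\ref{onerel}). This proves (i).

\section{Proof of Theorem \ref{pbw}}

We will compute $\Pi/(\Phi)$ in the derived category of $E$. Note that the
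objects used for this purpose differ from the sheaves in (\ref{seq}).

\subsection{Three blocks of objects}\label{blocks}

Let $D=\sum_j[v_j]$ and $\cW_k=\cL_{w_k}(-D)$. Put
$$
G_{1,i}=\cA_{u_i},\qquad G_{2,j}=\cO_{v_j},\qquad G_{3,k}=\cW_k[1].
$$
We call these three families {\it blocks}, and write $G$ for the direct sum of
all their members. Each member is a spherical object, and there are no
morphisms of any degree between different members of one block.

Let $x_{ij}:G_{1,i}\to G_{2,j}$ be evaluation at $v_j$. Let
$y_{jk}:G_{2,j}\to G_{3,k}$ be the components of the boundary map of the
sequence
$0\to\cW_k\to\cL_{w_k}\to\bigoplus_j\cO_{v_j}\to0$.

\begin{lemma}\label{end}
The algebra $\Hom^\bullet(G,G)$ lives in degrees $0$ and $1$. Its degree $0$
part is $\Lambda$, and its degree $1$ part is the dual bimodule $\Lambda^*$.
\end{lemma}

\begin{proof}
Morphisms from an earlier block to a later one exist only in degree $0$. By
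Serre duality, those in the opposite direction exist only in degree $1$. The
$x_{ij}$ and $y_{jk}$ span the morphisms between consecutive blocks. Further,
$$
\Hom(G_{1,i},G_{3,k})=H^1(\cL_{u_i+w_k}(-D))=\CC^{d_2}/\CC\,(\theta_{ijk})_j,
$$
and the $j$-th coordinate vector is $x_{ij}y_{jk}$. So the degree $0$ part is
$\Lambda$. The last claim is Serre duality.
\end{proof}

\subsection{The helix}

A semistable object $X$ of $D^b(E)$ has a phase $\varphi(X)$. For sheaves it
lies in $(0,1]$ and increases with the slope, and
$\varphi(X[1])=\varphi(X)+1$. We have $\Hom(X,Y)=0$ if
$\varphi(X)>\varphi(Y)$. The form
$$
\chi(X,Y)=\rk X\deg Y-\deg X\rk Y
$$
is positive exactly when $\varphi(Y)-\varphi(X)\in(0,1)+2\ZZ$.
Autoequivalences preserve semistability, and act on phases by increasing maps
commuting with $\varphi\mapsto\varphi+1$. For singular $E$ this follows from
the description of the space of stability conditions in \cite{BK}.

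For $n=1,2,3$, let $\mathsf T_n$ be the product of the spherical twists
\cite{ST} in the members of the $n$-th block:
$$
\mathsf T_n(X)={\rm Cone}\Big(\bigoplus_a\RHom(G_{n,a},X)\otimes G_{n,a}\to X\Big).
$$
It fixes the members of this block. Define
$$
\Psi=(\mathsf T_1\circ\mathsf T_2\circ\mathsf T_3)^{-1}[2],\qquad
G_{n+3,a}=\Psi(G_{n,a}),\qquad d_{n+3}=d_n .
$$
This gives blocks $G_n$ for all $n\in\ZZ$. The members of $G_n$ are
semistable, with a common phase $\varphi_n$ and a common class
$\gamma_n=(\rk,\deg)\in\ZZ^2$.

We will need $G_4$ explicitly. We have
$\mathsf T_2^{-1}\cA_{u_i}=\cA_{u_i}(-D)$, and therefore
\begin{equation}\label{G4}
G_{4,i}=\cC_i[1],\qquad
\cC_i=\coker\Big(\cA_{u_i}(-D)\to\bigoplus_k\cW_k\Big),
\end{equation}
where the map has components $\theta(s+u_i+w_k)$.

\begin{lemma}\label{helix}
(i) For all $n$, $\chi(\gamma_n,\gamma_{n+1})=1$ and
$\gamma_{n-1}+\gamma_{n+1}=(d_n-1)\gamma_n$.

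(ii) For $n<m$ we have $\chi(\gamma_n,\gamma_m)>0$ and
$\varphi_n<\varphi_m<\varphi_n+1$. The space $\Hom^\bullet(G_{n,a},G_{m,b})$
lives in degree $0$.

(iii) Let $n\in\{2,3\}$ and $m\ge n$. A morphism $G_{n,a}\to G_{m,b}$ is zero
if its composites with all morphisms from the block $G_{n-1}$ are zero.
\end{lemma}

\begin{proof}
(i) We have $\gamma_1=(1,0)$, $\gamma_2=(0,1)$, $\gamma_3=(-1,d_2-1)$. The
twist $\mathsf T_n$ acts on classes by
$\gamma\mapsto\gamma-d_n\chi(\gamma_n,\gamma)\gamma_n$. This gives
$\gamma_4=(d_3-1)\gamma_3-\gamma_2$ and $\gamma_0=(d_1-1)\gamma_1-\gamma_2$.
So (i) holds for $n=1,2,3$. Applying powers of $\Psi$, we get it for all $n$.

(ii) Fix $n$, and put $h_m=\chi(\gamma_n,\gamma_m)$ and $\xi_m=1/d_m$. By (i),
the Wronskian $w(m)=h_{m+1}\xi_m-h_m\xi_{m+1}$ satisfies $w(n)>0$ and
$$
w(m)-w(m-1)=h_m\Big(1-\frac1{d_1}-\frac1{d_2}-\frac1{d_3}\Big).
$$
By (\ref{nonsph}) and induction, $w(m)>0$ and $h_{m+1}>0$ for all $m\ge n$.

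Next, $\varphi_1=1/2$, $\varphi_2=1$ and $1<\varphi_3<3/2$. By (\ref{G4}),
$1<\varphi_4\le2$, and then $\chi(\gamma_3,\gamma_4)>0$ gives
$0<\varphi_4-\varphi_3<1$. Applying powers of $\Psi$, we get
$0<\varphi_{m+1}-\varphi_m<1$ for all $m$. If $0<\varphi_m-\varphi_n<1$, then
$0<\varphi_{m+1}-\varphi_n<2$, and $h_{m+1}>0$ forces
$\varphi_{m+1}-\varphi_n<1$. This proves the inequalities. They exclude
morphisms of negative degree and, by Serre duality, those of positive degree.

(iii) Such a morphism factors through $X=\mathsf T_{n-1}(G_{n,a})$. As
$\mathsf T_{n-1}$ fixes the phase $\varphi_{n-1}$, both $\varphi(X)$ and
$\varphi_m$ lie in $(\varphi_{n-1},\varphi_{n-1}+1)$. The class of $X$ is
$\gamma_n-d_{n-1}\gamma_{n-1}=-\gamma_{n-2}-\gamma_{n-1}$. So
$\chi(\gamma_m,X)>0$ by (ii), and $\varphi(X)>\varphi_m$. Hence
$\Hom(X,G_{m,b})=0$.
\end{proof}

\subsection{The graded algebra}

Let $B=\bigoplus_{m\ge0}\Hom(G,\Psi^mG)$, where the product of $\alpha\in B_m$
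and $\beta$ is $\alpha$ followed by $\Psi^m(\beta)$.

\begin{proposition}\label{cy}
The algebra $\Pi$ is 3-Calabi--Yau. There is a surjective graded homomorphism
$\rho:\Pi\to B$, equal to the identity on $\Lambda$, with kernel
$\widetilde\Phi\Pi$. Here $\widetilde\Phi\in\Pi_1$ commutes with $\Lambda$,
and left multiplication by $\widetilde\Phi$ is injective.
\end{proposition}

\begin{proof}
Let $\cB$ be the dg algebra $\RHom(G,G)$. By Lemma \ref{end}, its truncation
$\tau_{\le0}\cB$ is quasi-isomorphic to $\Lambda$. So there is a functor
$\mathsf F$ from the bounded derived category of finite dimensional left
$\Lambda$-modules to $D^b(E)$, with $\mathsf F(\Lambda)=G$. Its right adjoint
is $\mathsf R=\RHom(G,-)$, and $\mathsf{RF}=\cB\otimes_\Lambda-$. Here and
below, tensor products are derived. Truncation also gives a triangle of
bimodules
\begin{equation}\label{triangle}
\omega\to\Lambda\to\cB,\qquad \omega=\Lambda^*[-2].
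\end{equation}
The algebra $\Lambda$ has global dimension at most $2$, so $\omega$ is
invertible.

Let $\mathsf T$ be the cone of the counit $\mathsf{FR}\to{\rm id}$. We compute
$\mathsf{FR}(X)$ by the reduced bar resolution of $\Lambda$ over the span of
its vertices. The terms are indexed by chains of objects taken from blocks
$n_1<\dots<n_r$, and the cone of the counit is the iterated cone
$\mathsf T_1(\mathsf T_2(\mathsf T_3X))$; compare \cite[Section 5]{Se2}. The
counit $\mathsf{FRF}\to\mathsf F$ is split by the unit, so (\ref{triangle})
gives $\mathsf{TF}\cong\mathsf F(\omega\otimes-)[2]$. Equivalently,
\begin{equation}\label{intertw}
\mathsf F(\omega^{-1}\otimes-)\cong\Psi\circ\mathsf F .
\end{equation}

Tensoring (\ref{triangle}) on the right with $\omega^{-m}$, we obtain
triangles
$$
\omega^{-(m-1)}\to\omega^{-m}\to\RHom(G,\Psi^mG),\qquad m\ge1 .
$$
By Lemma \ref{helix}(ii), the third term lives in degree $0$. By induction so
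does $\omega^{-m}$, and these triangles are short exact sequences.

We now use Keller's theorem \cite[Theorems 4.8, 6.10]{Ke}. For an algebra
$\Lambda$ of global dimension at most $2$, given by a quiver with relations,
the derived tensor algebra $T_\Lambda(\omega^{-1})$ is 3-Calabi--Yau. Its
$H^0$ is the Jacobian algebra of the quiver with one reversed arrow $z_\varrho$
added for each minimal relation $\varrho$, with potential
$\sum\varrho z_\varrho$. In our case this Jacobian algebra is $\Pi$. So
$\Pi_m=\omega^{-m}$, and $\Pi$ is 3-Calabi--Yau.

The surjections $\Pi_m=\Hom(\Lambda,\omega^{-m})\to B_m$ are induced by
$\mathsf F$, so they form a homomorphism by (\ref{intertw}). The injections
$\Pi_{m-1}\to\Pi_m$ are obtained by tensoring one bimodule map
$\Lambda\to\omega^{-1}$ with $\omega^{-(m-1)}$. We let $\widetilde\Phi$ be the
image of $1$ under this map.
\end{proof}

\subsection{Identification of the central element}

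\begin{proposition}\label{ident}
The element $\Phi$ is a nonzero scalar multiple of $\widetilde\Phi$.
\end{proposition}

\begin{proof}
Fix $i$. Let $\sigma$ be the section $(\theta(s+u_i+w_k))_k$ of
$\bigoplus_k\cL_{u_i+w_k}$. It vanishes nowhere, so its cokernel $\cC$ is a
vector bundle. By (\ref{G4}), $\cA_{u_i}^{-1}\otimes\cC_i=\cC(-D)$. Thus
$$
\Hom(G_{1,i},G_{4,i})=H^1(\cC(-D)),
$$
and $H^0(\cC(-D))=0$ by Lemma \ref{helix}(ii).

The natural map $\bar z_k:\cW_k[1]\to\cC_i[1]$ spans
$\Hom(G_{3,k},G_{4,i})$. So $\rho(z_{ki})=\lambda_k\bar z_k$ for some scalars
$\lambda_k$. The space $\Hom(G_{2,j},G_{4,i})$ is identified with the fiber
$\CC^{d_3}/\CC(\theta_{ijk})_k$ of $\cC$ at $v_j$, and $y_{jk}\bar z_k$ is the
$k$-th coordinate vector. Hence the second relation in (\ref{rels}) gives
$\lambda_k\theta_{ijk}=\mu_j\theta_{ijk}$ for some scalars $\mu_j$. The pairs
$(j,k)$ with $\theta_{ijk}\ne0$ form a complete bipartite graph with a
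matching removed. This graph is connected, since $(d_2,d_3)\ne(2,2)$. So all
$\lambda_k$ are equal.

Consider the derivative $\sigma'$. For any $c$, the vector
$\sigma'-\zeta(s+c)\sigma$ is a rational section of
$\bigoplus_k\cL_{u_i+w_k}$, regular away from $-c$, by (\ref{rational}). Its
image in $\cC$ does not depend on $c$. Thus $\sigma'$ defines a global section
of $\cC$. Its restriction to $D$ is $(\theta'_{ijk})_{j,k}$, and this
restriction is killed by the boundary map $\cC|_D\to H^1(\cC(-D))$. The
boundary map sends the $k$-th coordinate vector at $v_j$ to
$x_{ij}y_{jk}\bar z_k$. We conclude that $\rho(e_i\Phi)=0$.

Since $\Phi$ is central, $x_{ij}\rho(f_j\Phi)=0$ for all $i$. So
$\rho(f_j\Phi)=0$ by Lemma \ref{helix}(iii). In the same way
$\rho(g_k\Phi)=0$. Hence $\Phi=\widetilde\Phi\lambda$ with $\lambda\in\Lambda$.
Both $\Phi$ and $\widetilde\Phi$ commute with $\Lambda$, so $\lambda$ is
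central in $\Lambda$. The quiver of $\Lambda$ is connected and has no oriented
cycles, so $\lambda$ is a scalar.

It remains to check that $e_i\Phi\ne0$. The space $e_i\Pi_1e_i$ is spanned by
the paths $x_{ij}y_{jk}z_{ki}$, subject to multiples of the first two
relations in (\ref{rels}). So $e_i\Phi=0$ would mean that
$\theta'_{ijk}=(a_j+b_k)\theta_{ijk}$ for some numbers $a_j,b_k$. The section
of $\cC$ given by $(\sigma_k'-b_k\sigma_k)_k$ would then vanish on $D$, and
hence identically. So $\zeta(s+u_i+w_k)-b_k$ would not depend on $k$. This is
impossible, as these functions have different poles.
\end{proof}

\subsection{End of the proof}

Part (i) of Theorem \ref{pbw} follows from Propositions \ref{cy} and
\ref{ident}. We also get $\Pi/(\Phi)=B$. Hence $g\Pi g$ is the Rees algebra of
$H$, and
\begin{equation}\label{grH}
\gr H=gBg=\bigoplus_{m\ge0}\Hom(\cE,\Psi^m\cE),\qquad
\cE=\bigoplus_kG_{3,k}.
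\end{equation}
The component of degree $0$ has dimension $d_3$. That of degree $m\ge1$ has
dimension $d_3^2h_m$, where $h_m=\chi(\gamma_3,\Psi^m\gamma_3)$. By Lemma
\ref{helix}(i), $h_1=(d_1-1)(d_2-1)-1=\delta$, and $\Psi$ acts on $\ZZ^2$ with
determinant $1$ and trace
$$
\prod_n(d_n-1)-\sum_n(d_n-1)=\kappa\qquad(n=1,2,3).
$$
Thus $h_0=0$ and $h_{m+1}=\kappa h_m-h_{m-1}$. This proves (ii).

The central localization $\Pi[\Phi^{-1}]\cong A[t^{\pm1}]$ is 3-Calabi--Yau.
Setting $t=1$ on both sides of its bimodule resolution, we see that
$A\oplus A[1]$, and hence $A$, is a perfect $A$-bimodule. The K\"unneth formula
gives
$$
\RHom_{A^e}(A,A^e)\otimes\CC[t^{\pm1}][-1]\cong A[t^{\pm1}][-3].
$$
Setting $t=1$, we find that $A$ is 2-Calabi--Yau. So is the Morita equivalent
algebra $H$. This proves (iii).

\section{The Euclidean case and del Pezzo surfaces}

\subsection{Statement of the results}

In this section $E$ is smooth, and $(d_1,d_2,d_3)$ is $(3,3,3)$, $(2,4,4)$ or
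$(2,3,6)$, so that $\delta=3,2,1$. Put $\ell=d_3$ and
$$
\hbar=\frac{\ell}{d_1}\sum_iu_i+\frac{\ell}{d_2}\sum_jv_j+\sum_kw_k\in E .
$$
In the nodal case, $e^{2\pi{\rm i}\hbar}$ would be the number $q^{-\ell}$ of
\cite{EOR}. Let $\varepsilon=g_1$. We call $\varepsilon H\varepsilon$ the
spherical subalgebra.

\begin{theorem}\label{dp}
(i) The algebra $H$ is prime and noetherian, of Gelfand--Kirillov dimension
$2$. The algebra $\gr(\varepsilon H\varepsilon)$ is the twisted homogeneous
coordinate ring of $E$ for the translation by $\pm\hbar$ and a line bundle of
degree $\delta$.

(ii) If $\hbar$ has infinite order, the center $Z(H)$ is $\CC$.

(iii) If $\hbar$ has order $N$, then $H$ is finite over $Z(H)$, of PI degree
$\ell N$, and $\Spec Z(H)=S\setminus E'$. Here $S$ is a del Pezzo surface of
degree $\delta$ with at most Du Val singularities, and
$E'\cong E/\langle\hbar\rangle$ is an anticanonical curve in its smooth locus.
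If $\hbar=0$, then $\varepsilon H\varepsilon\cong Z(H)$.

(iv) Every smooth del Pezzo surface $S$ of degree $\delta$ with a smooth
anticanonical curve $E$ arises in (iii) from some $u,v,w$ with $\hbar=0$.
\end{theorem}

\begin{corollary}
Let $(S,E)$ and $u,v,w$ be as in (iv), and let $H_{S,E}(t)$ be the algebra
with parameters $u_i$, $v_j$, $w_k+t/\ell$. Then
$\varepsilon H_{S,E}(t)\varepsilon$ is a flat quantization of $S\setminus E$
with the symplectic form that has a simple pole along $E$, suitably
normalized.
\end{corollary}

\begin{proof}
The family is flat by Theorem \ref{pbw}. The Poisson bracket at $t=0$ extends
to the Rees algebra, with Casimir element $\Phi$. So it is given by a section
of $-K_S$ that vanishes on $E$. Such a section is unique up to scaling. It is
nonzero, since the translation in (i) moves to first order in $t$.
\end{proof}

\subsection{The associated graded algebra}

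The sequence $\ell/d_n$ solves the recursion of Lemma \ref{helix}(i). So there
is a class $\gamma_\infty\in\ZZ^2$ with $\chi(\gamma_n,\gamma_\infty)=\ell/d_n$
for all $n$. It is primitive and fixed by $\Psi$. Give it the phase
$\varphi_\infty\in(\varphi_1,\varphi_1+1)$. As in Lemma \ref{helix}(ii), we
get $\varphi_n<\varphi_\infty<\varphi_n+1$ for all $n$. In particular, $\Psi$
fixes $\varphi_\infty$.

Apply a product of spherical twists and shifts that takes the stable objects
of phase $\varphi_\infty$ to the skyscraper sheaves. Then the $G_{n,a}$ become
vector bundles of rank $\ell/d_n$, and $\Psi$ permutes the skyscraper sheaves.
Therefore $\Psi=\nu^*(-)\otimes\cL$ for an automorphism $\nu$ of $E$ and a
line bundle $\cL$ \cite[Corollary 5.23]{Hu}. We have
$\deg\cL=\chi(\gamma_3,\gamma_6)=\delta$.

Spherical twists fix the kernel ${\rm Pic}^0E\cong E$ of the map
$K_0(E)\to\ZZ^2$ pointwise, so $\nu$ is a translation. To compute it, return
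to the original objects, and let $X$ have class $\gamma_\infty$. Applying
$\mathsf T_3$, $\mathsf T_2$, $\mathsf T_1$ in turn, we get
$$
[X]-[\Psi^{-1}X]=\frac\ell{d_1}\sum_i[G_{1,i}]
+\Big(\frac\ell{d_2}-\ell\Big)\sum_j[G_{2,j}]+\sum_k[G_{3,k}] .
$$
The divisors of the determinants of $G_{1,i}$, $G_{2,j}$, $G_{3,k}$ have sums
$u_i$, $v_j$, $w_k+\sum_jv_j$ in $E$. So the right side equals $\hbar$, and
$\nu$ is the translation by $\pm\hbar$.

Put $\bar H=\gr H$. In (\ref{grH}), $\cE$ is now a sum of $\ell$ line bundles.
Each corner $g_k\bar Hg_k$ is a twisted homogeneous coordinate ring. By
\cite{AV}, it is a noetherian domain of Gelfand--Kirillov dimension $2$, and
the modules $g_k\bar Hg_{k'}$ are finitely generated on each side. The algebra
$\bar H$ is prime, with graded ring of fractions
$\Mat_\ell(\CC(E)[t^{\pm1};\nu])$. These properties give (i). If $\nu$ has
infinite order, this ring of fractions has center $\CC$, which gives (ii).

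\subsection{The center}

Let $\nu$ have order $N$, and put $E'=E/\langle\nu\rangle$. The functor
$\Psi^N$ is the tensor product with $\bigotimes_{n=0}^{N-1}(\nu^n)^*\cL$. This
line bundle descends to a line bundle $\cL'$ of degree $\delta$ on $E'$, and
the center of $\bar H$ is
$$
\bar Z=\bigoplus_{m\ge0}H^0(E',\cL'^{\,m}),
$$
with the $m$-th summand in degree $mN$. The algebra $\bar H$ is a finite
$\bar Z$-module.

Let $Y$ be $\Spec\bar Z$ with its vertex removed. It is a $\CC^*$-bundle over
$E'$. Over a small affine open subset of $E'$, with preimage $U\subset E$, the
algebra $\bar H$ localizes to $\Mat_\ell(\cO(U)[t^{\pm1};\nu])$. Since
$\langle\nu\rangle$ acts freely, $\bar H$ defines an Azumaya algebra of degree
$\ell N$ on $Y$. Its space of global sections is
$\bigoplus_{m\in\ZZ}\Hom(\cE,\Psi^m\cE)=\bar H$.

\begin{lemma}\label{lift}
We have $\gr Z(H)=\bar Z$.
\end{lemma}

\begin{proof}
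We show by induction on $m$ that every homogeneous $\alpha\in\bar Z$ has a
homogeneous lift $\tilde\alpha\in g\Pi g$ that is central modulo $\Phi^m$. For
$m=1$ there is nothing to prove. Given such lifts for $m$, define a derivation
of $\bar H$ by
$$
\partial_\alpha(\beta)=\Phi^{-m}[\tilde\alpha,\tilde\beta]\bmod\Phi,
$$
where $\tilde\beta$ is any lift of $\beta$. This derivation preserves
$\bar Z$. The bracket $\{\alpha,\beta\}=\partial_\alpha(\beta)$ on $\bar Z$ is
skew-symmetric, so it does not depend on the lift of $\alpha$ either. It is a
biderivation of degree $-m$.

The line bundle $\wedge^2T_Y$ has a nowhere vanishing $\CC^*$-invariant
section, and $Y$ has no nonzero functions of negative degree. So the bracket
vanishes, and $\partial_\alpha$ is $\bar Z$-linear. A derivation of an Azumaya
algebra that is linear over the center is the commutator with a unique section
of reduced trace zero. Hence $\partial_\alpha=[\beta,-]$ for some
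$\beta\in\bar H$ of degree $\deg\alpha-m$. Then
$\tilde\alpha-\Phi^m\tilde\beta$ is central modulo $\Phi^{m+1}$.

For $m>\deg\alpha$ the correction is zero. So the lifts stabilize to a central
element.
\end{proof}

It follows that $H$ is finite over $Z(H)$, of rank $(\ell N)^2$. If $N=1$,
then $\varepsilon\bar H\varepsilon=\varepsilon\bar Z$, so
$\varepsilon H\varepsilon=\varepsilon Z(H)\cong Z(H)$.

Divide the filtration degrees on $Z(H)$ by $N$. Let $R$ be the Rees algebra,
with Rees parameter $t$, and let $S={\rm Proj}\,R$. The ring $R/(t)=\bar Z$ is
normal and Gorenstein, with $a$-invariant $0$. So $R$ is normal and
Gorenstein, with $a$-invariant $-1$. The group $\CC^*$ acts freely on
$\Spec R$ away from the vertex. Therefore $S$ is a normal Gorenstein surface,
and $E'=\{t=0\}$ is an ample anticanonical Cartier divisor of
self-intersection $\delta$. The surface is smooth along $E'$, and
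$S\setminus E'=\Spec Z(H)$.

The simple $H$-modules are finite dimensional. As $H$ is 2-Calabi--Yau, they
all have projective dimension $2$. By \cite[Theorem 1.1]{SV}, the center of a
prime affine PI algebra over $\CC$ whose simple modules have the same finite
projective dimension has rational singularities. So the singularities of $S$
are Du Val, and (iii) is proved.

\subsection{Proof of Theorem \ref{dp}(iv)}

By \cite[Sections 3.5 and 4]{KN}, $S$ has a full exceptional collection of
vector bundles consisting of three blocks $\cF_1,\cF_2,\cF_3$, of sizes $d_n$
and ranks $r_n=\ell/d_n$. We can put the sizes in this order by dualizing and
rotating the collection. Let $\cF_4=\cF_1(-K_S)$.

The restrictions of these bundles to $E$ are stable, and those from one block
have a common class $\gamma'_n$ \cite[Section 1.6]{KN}. If $(X,X')$ is an
exceptional pair, then $\Ext^\bullet(X,X'(K_S))=0$ by Serre duality. So
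restriction to $E$ is an isomorphism on $\Ext^\bullet(X,X')$.

Expand the class of a point of $S\setminus E$ in the basis of $K_0(S)$ given
by the collection. By semiorthogonality, the coefficients of the first block
equal $r_1$, and those of the third block equal $r_3$. Restrict this expansion
to $E$ and pair it with $\gamma_2'$. Since $d_1r_1=d_3r_3$, we get
$\chi(\gamma_1',\gamma_2')=\chi(\gamma_2',\gamma_3')$. The collection
$\cF_2,\cF_3,\cF_4$ shows that this number $c$ also equals
$\chi(\gamma_3',\gamma_4')$. The slopes of $\gamma_4'$ and $\gamma_1'$ differ
by $\delta$, so
$$
\delta=c\Big(\frac1{r_1r_2}+\frac1{r_2r_3}+\frac1{r_3r_1}\Big)=c\,\delta .
$$
Thus $c=1$, and $\chi(\gamma_1',\gamma_3')=(r_1+r_3)/r_2=d_2-1$.

Hence an autoequivalence of $D^b(E)$ takes the restricted blocks to stable
objects with the classes and phases of $G_1,G_2,G_3$. These are the objects of
Section \ref{blocks} for some $u,v,w$. The parameters within each leg are
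distinct, because the members of a block are orthogonal.

Let $\cF$ be the sum of the collection. It is a tilting bundle with
endomorphism algebra $\Lambda$, and $\mathsf F$ is identified with restriction
to $E$. By uniqueness of Serre functors,
$$
\Pi=\bigoplus_{m\ge0}\Hom(\cF,\cF(-mK_S)).
$$
The kernel of $\rho$ is generated by the equation of $E$. As in the proof of
Proposition \ref{ident}, this equation is therefore proportional to $\Phi$. So
$\varepsilon\Pi\varepsilon$ is the anticanonical ring of $S$, and
$\varepsilon H\varepsilon=\cO(S\setminus E)$. This algebra is commutative, so
$\hbar=0$ by (i). The theorem is proved.

\end{document}
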